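\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\g}{\mathfrak g}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\mult}{mult}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem*{irem}{Remark}

\title{\Large\bf Polytopal estimates of Mirkovi\'c-Vilonen polytopes\\
in Kac-Moody type, and the case of equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
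\maketitle

\begin{abstract}
Kato, Naito and Sagaki bounded the Mirkovi\'c-Vilonen polytopes in a Demazure crystal of finite type by Minkowski sums of extremal ones. We prove this estimate for every symmetrizable Kac-Moody algebra, and determine exactly when it is an equality. We do the same for the tensor product of two arbitrary Mirkovi\'c-Vilonen polytopes. We also show that no estimate by inclusion characterizes Demazure crystals, already in type $A_3$.
\end{abstract}

\section{Introduction.}

Kato, Naito and Sagaki \cite{KNS1} showed that, in finite type, a multiple of any Mirkovi\'c-Vilonen (MV) polytope in a Demazure crystal fits inside a Minkowski sum of extremal MV polytopes. Their proof rests on an estimate for tensor products, from which they later removed an extremality hypothesis \cite{KNS2}. Our aim is to free both estimates from the finite type assumption, and to decide when they are sharp.

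Let $\g$ be a symmetrizable Kac-Moody algebra, with Weyl group $W$ and invariant form $(\cdot|\cdot)$; it plays the role of $\g^\vee$ in \cite{KNS1}. For a dominant integral weight $\lambda$, let $V(\lambda)$ be the irreducible highest weight $U_q(\g)$-module and $\B(\lambda)$ its crystal. Write $W^\lambda_{\min}$ for the minimal representatives of $W$ modulo the stabilizer of $\lambda$, and $\B_x(\lambda)$ for the Demazure crystal of $x\in W$. For $b\in\B(\lambda)$, let $P(b)$ be the convex hull of the weights $\mu$ such that the global basis vector indexed by $b$ occurs in some vector of $U_q^-(\g)V(\lambda)_\mu$.

In finite type, $P(b)$ is the usual MV polytope. In general it is the polytope that Tingley and Webster \cite{TW} obtain from Khovanov-Lauda-Rouquier (KLR) algebras. In symmetric type it is also the Harder-Narasimhan polytope of Baumann, Kamnitzer and Tingley \cite{BKT}. (We disregard the decorations used in these papers.) These identifications are proved in the Appendix; the last two families were known to agree in finite and affine type \cite{TW}. The extremal element of weight $x\lambda$ has the polytope
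\[
P_{x\lambda}=\Conv\{y\lambda\mid y\le x\}.
\]

The proofs in \cite{KNS1,KNS2} examine one Weyl chamber at a time, and the vertices belonging to Weyl chambers can be computed from crystals or paths \cite{E,BGK,BG}. In indefinite type, however, the Tits cone and its negative are not dense, and there are further vertices. Moreover, the dilation property of MV polytopes used in \cite{KNS1} comes from the tropical Pl\"ucker relations, and no such description is known in indefinite type. This leads to the following.

\begin{question}
Does the estimate of \cite{KNS1} hold for every symmetrizable $\g$? When is it an equality? Can it be refined to a characterization of Demazure crystals?
\end{question}

Our main theorem answers the first two parts.

\begin{ithm}[$=$ Theorem~\ref{thm:main}]\label{i1}
Let $x\in W^\lambda_{\min}$ and $b\in\B_x(\lambda)$. Choose $N\ge1$ and $x_1,\dots,x_N\in W^\lambda_{\min}$ such that the Lakshmibai-Seshadri path of $b$ has direction $x_k\lambda$ on $[(k-1)/N,k/N]$. Then $x\ge x_k$ for all $k$, and
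\[
N\cdot P(b)\subseteq P_{x_1\lambda}+\cdots+P_{x_N\lambda}.
\]
Equality holds if and only if there are no $j<k$ and positive real root $\beta$ with $(x_j\lambda|\beta)>0>(x_k\lambda|\beta)$.
\end{ithm}

\begin{irem}
For regular $\lambda$, the criterion says that the Bruhat chain $x_1\ge\cdots\ge x_N$ is a chain in the right weak order.
\end{irem}

The answer to the third part is negative. In finite type, membership in a Demazure crystal can be read from the lengths of edges \cite{NS}. But no condition given by an inclusion detects it, even among polytopes with the same highest and lowest vertices (Proposition~\ref{prop:no}).

The proof of Theorem~\ref{i1} has two ingredients. One is the dilation property in all types (Theorem~\ref{thm:hom}). The other concerns tensor products. For an element of a tensor product of highest weight crystals, we compute $P$ in its connected component. Recall that an edge of a Minkowski sum $P_1+P_2$ is uniquely a sum $\Phi_1+\Phi_2$, where $\Phi_k$ is an edge or a vertex of $P_k$.

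\begin{ithm}[$=$ Theorem~\ref{thm:tensor}]\label{i2}
For all $b_1\in\B(\lambda_1)$ and $b_2\in\B(\lambda_2)$,
\[
P(b_1\otimes b_2)\subseteq P(b_1)+P(b_2).
\]
Equality holds if and only if, for every edge $\Phi_1+\Phi_2$ of the right-hand side with $\Phi_2$ not a point, the midpoint of $\Phi_1$ is orthogonal to the direction of $\Phi_2$.
\end{ithm}

In finite type the two inclusions are the theorems of \cite{KNS1,KNS2}. To our knowledge, the two equality criteria are new in finite type as well. The closest results are in type $A$. Sanchez \cite{S} showed that a sum of Schubert matroid polytopes indexed by a strongly separated family is an MV polytope; this is a case of Theorem~\ref{thm:ext} below. Koshevoy, Li and Zhang \cite{KLZ} showed that such a sum is \emph{some} MV polytope exactly when the family is weakly separated. We do not obtain a closed formula for $P(b)$ in indefinite type when the inclusion is strict.

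Several of our tools have antecedents. Proposition~\ref{prop:key} is a global basis counterpart of the Harder-Narasimhan and cuspidal factorizations of \cite{R,BKT,TW}, and its proof uses almost orthonormality, as does \cite{BN}. For reductive groups, Baumann \cite{Ba} studies polytopes of functions and ``polite'' bases; \S\ref{sub:MV}, \S\ref{sub:min} and the Appendix are close in spirit to his work. The quantum Frobenius splitting is due to Lusztig \cite{Lu}, and the idea of using it to extract roots of vectors is Littelmann's \cite{Li2}.

In \S\ref{sec:MV} we define the polytopes and establish their basic properties. In \S\ref{sec:mult} we prove the dilation property and, granting Theorem~\ref{i2}, deduce Theorem~\ref{i1}. Theorem~\ref{i2} is proved in \S\ref{sec:tensor}, using only \S\ref{sec:MV}. The Appendix compares the various definitions of MV polytopes.

\section{MV polytopes in Kac-Moody type.}\label{sec:MV}

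\subsection{Notation and standard facts.}

Let $\alpha_i$ ($i\in I$) be the simple roots, $Q$ the root lattice, and $Q_+=\sum\Z_{\ge0}\alpha_i$. We normalize the form so that $d_i=(\alpha_i|\alpha_i)/2\in\Z_{>0}$. Let $U^\pm$ be the halves of $U_q(\g)$ over $\Q(q)$. For $\gamma\in Q$, the element $K_\gamma$ acts on a vector of weight $\mu$ by $q^{(\gamma|\mu)}$. We follow Kashiwara's conventions, so $\Delta(F_i)=F_i\otimes1+K_{\alpha_i}\otimes F_i$, and we write $e_i,f_i$ for the crystal operators. Let $R\subset\Q(q)$ be the ring of functions regular at $q=0$. The graded dual $M^\vee$ of a module $M$ is a module through the anti-automorphism that exchanges $E_i$ and $F_i$ and fixes $K_\gamma$. We use three groups of facts.

\smallskip
\noindent\textbf{(A)} \cite[\S\S1.2, 1.4, 14.2, with $v=q^{-1}$]{Lu}. Give $U^-\otimes U^-$ the product
\[
(x\otimes y)(x'\otimes y')=q^{-(\wt y|\wt x')}xx'\otimes yy'.
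\]
There is a coassociative algebra homomorphism $r:U^-\to U^-\otimes U^-$ with $r(F_i)=F_i\otimes1+1\otimes F_i$, and a nondegenerate symmetric form with $(x,yz)=(r(x),y\otimes z)$. The global basis $\{G(b)\mid b\in\B(\infty)\}$ is a bar-invariant $\Z[q^{\pm1}]$-basis of the algebra $U_\Z$ generated by the divided powers $F_i^{(n)}$. We have $r(U_\Z)\subset U_\Z\otimes U_\Z$ and $(G(b),G(c))\in\delta_{bc}+qR$.

We write $A$ for $U^-$ when it is identified with its graded dual by this form. The dual basis $\{G^*(b)\}$ also satisfies $(G^*(b),G^*(c))\in\delta_{bc}+qR$. Put $L=\bigoplus RG^*(b)$ and $\val x=\max\{n\mid x\in q^nL\}$. Then $(x,x)$ has order $2\val x$ at $q=0$.

\smallskip
\noindent\textbf{(B)} \cite{K1}, \cite[\S5]{K2}. There is an inclusion $\B(\lambda)\subset\B(\infty)$ that commutes with the $e_i$ and shifts weights by $\lambda$. With the same shift, $V(\lambda)^\vee$ is the subspace of $A$ spanned by the $G^*(b)$, $b\in\B(\lambda)$. Here $U^+$ acts on $A$ by $(E_ix)(y)=x(F_iy)$. We have
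\[
E_i^{(n)}G^*(b)=G^*(e_i^nb)\ \text{ if }n=\ve_i(b),\qquad E_i^{(n)}G^*(b)=0\ \text{ if }n>\ve_i(b).
\]
In $V(\lambda)^\vee$ the same holds for $F_i$, $f_i$ and $\varphi_i$.

\smallskip
\noindent\textbf{(C)} \cite[Theorems 1 and 3]{K1}. The tensor product of the crystal bases of $V(\lambda_1)$ and $V(\lambda_2)$ is a crystal base of $V(\lambda_1)\otimes V(\lambda_2)$. There is an isomorphism of this module with a direct sum of modules $V(\lambda)$ that respects crystal bases.

\subsection{MV polytopes and the dual global basis.}\label{sub:MV}

\begin{dfn}
Let $M$ be $U^-$ or a direct sum of modules $V(\lambda)$. For a nonzero weight vector $x\in M^\vee$, put
\[
\Supp x=\{\mu\mid x(U^-M_\mu)\ne0\},\qquad P(x)=\Conv(\Supp x).
\]
The \emph{MV polytope} of $b\in\B(\infty)$ or $b\in\B(\lambda)$ is $P(b)=P(G^*(b))$.
\end{dfn}

Thus $\Supp x$ is the set of weights of $U^+x$. For $b\in\B(\lambda)$, the polytopes computed in $\B(\lambda)$ and in $\B(\infty)$ differ by the translation $\lambda$. The first has highest vertex $\lambda$ and lowest vertex $\wt b$.

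For $x\in A_\nu$, let $r_\mu(x)$ be the component of $r(x)$ in $A_{\nu-\mu}\otimes A_\mu$. Then $\Supp x=\{\mu\mid r_\mu(x)\neq0\}$. Since $r$ is multiplicative,
\begin{equation}\label{eq:prod}
\Supp(xy)\subseteq\Supp x+\Supp y.
\end{equation}
Given a homomorphism from $\Z[q^{\pm1}]$ to a field $k$, let $A_k$ be the graded dual of $k\otimes U_\Z$. It has the basis $\{G^*(b)\}$, and $r_\mu$, $\Supp$ and $P$ are defined on it in the same way. The case $k=\Q(q)$ gives $A$.

A real linear form $\theta$ on the weight space is \emph{generic} if it is injective on $Q$. In that case $\mu_\theta(x)$ and $\mu_\theta(b)$ denote the vertices of $P(x)$ and $P(b)$ at which $\theta$ is largest. Let $A'$ be the span of the weight vectors $x\in A$ with $\mu_\theta(x)=0$, and $A''$ the span of those with $\mu_\theta(x)=\wt x$. Each weight space of $A'$ or $A''$ is an intersection of kernels of maps $r_\mu$.

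\begin{prop}\label{prop:key}
{\rm(1)} Let $\theta$ be generic, $b\in\B(\infty)$, and $\mu=\mu_\theta(b)$. There are $b',b''\in\B(\infty)$ with $G^*(b')\in A'$ and $G^*(b'')\in A''$ such that
\[
r_\mu(G^*(b))=\pm G^*(b')\otimes G^*(b''),\qquad G^*(b')G^*(b'')\equiv\pm G^*(b)\pmod{qL}.
\]
In particular, $(b',b'')$ determines $b$.

{\rm(2)} If $x=\sum c_bG^*(b)$ is a nonzero weight vector in $A_k$, then $P(x)=\Conv\bigcup_{c_b\ne0}P(b)$.
\end{prop}

\begin{proof}
We begin with two observations.

(i) \emph{If $\mu=\mu_\theta(x)$, then $r_\mu(x)\in A'\otimes A''$.} By coassociativity, $(r_\gamma\otimes1)r_\mu(x)$ is a component of $(1\otimes r)r_{\mu+\gamma}(x)$, so it vanishes if $\theta(\gamma)>0$. Similarly, $(1\otimes r_\gamma)r_\mu(x)$ is a component of $(r\otimes1)r_\gamma(x)$, so it vanishes if $\theta(\gamma)>\theta(\mu)$.

(ii) \emph{If $y\in A'$ and $z\in A''_\mu$ are nonzero weight vectors, then $\mu_\theta(yz)=\mu$ and $r_\mu(yz)=y\otimes z$.} Indeed, $\mu=0+\mu$ is the only way to write $\mu$ as an element of $\Supp y+\Supp z$. Consequently
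\begin{equation}\label{eq:orth}
(yz,y_1z_1)=(y,y_1)(z,z_1)\quad\text{whenever }\wt y_1=\wt y,\ \wt z_1=\wt z.
\end{equation}

We prove (1) and (2) together, by induction on the height of $-\nu$, where $\nu$ is the weight of $b$ or $x$. Part (1) is trivial if $\mu\in\{0,\nu\}$. Otherwise, by (2) in smaller height, $A'_{\nu-\mu}$ and $A''_\mu$ are spanned by sets $Y$ and $Z$ of dual basis vectors. By (i),
\[
r_\mu(G^*(b))=\sum_{y\in Y,\,z\in Z}c_{yz}\,y\otimes z.
\]
Each $c_{yz}$ is a structure constant for the multiplication of the global basis, hence a bar-invariant Laurent polynomial.

For $(y,z)\in Y\times Z$, the product $yz$ has coefficients in $\Z[q^{\pm1}]$, and $(yz,yz)\in1+qR$ by \eqref{eq:orth}. Hence $yz\equiv\pm G^*(b(y,z))$ modulo $qL$ for some element $b(y,z)$. By \eqref{eq:orth} again, distinct pairs give distinct elements. Now
\[
(G^*(b),y_1z_1)=\sum_{y,z}c_{yz}\,(y,y_1)(z,z_1)\qquad(y_1\in Y,\ z_1\in Z),
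\]
and the matrix of this linear system is the identity modulo $qR$. So $c_{yz}\in R$, with $c_{yz}\equiv\pm\delta_{b,b(y,z)}$. A bar-invariant Laurent polynomial in $R$ is constant. Since $r_\mu(G^*(b))\ne0$, this proves (1).

In (2), the inclusion $\subseteq$ is clear. Fix a generic $\theta$, and let $\mu$ maximize $\theta$ among the $\mu_\theta(b)$ with $c_b\neq0$. Then
\[
r_\mu(x)=\sum_{b:\ c_b\neq0,\ \mu_\theta(b)=\mu}\pm c_b\,G^*(b')\otimes G^*(b'').
\]
This is nonzero, because the pairs $(b',b'')$ are distinct. Thus the two polytopes have the same support function on a dense set of forms.
\end{proof}

Since $G^*(b'')\in U^+G^*(b)$, we have $b''\in\B(\lambda)$ whenever $b\in\B(\lambda)$. We then regard $b''$ as an element of $\B(\lambda)$, and $b'$ as an element of $\B(\infty)$. The proposition and \eqref{eq:prod} give
\begin{equation}\label{eq:sand}
P(b'')\subseteq P(b)\subseteq P(b')+P(b'').
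\end{equation}
Also, $A'$ and $A''$ are spanned by dual basis vectors. By (ii), every pair of such vectors arises from some $b$. Hence the characters satisfy
\begin{equation}\label{eq:ch}
\operatorname{ch}A=\operatorname{ch}A'\cdot\operatorname{ch}A''.
\end{equation}

\subsection{A minimality property.}\label{sub:min}

Fix a sequence $i_1,i_2,\dots$ in which each $i\in I$ occurs infinitely often. The string datum $a(b)=(a_1,a_2,\dots)$ of $b\in\B(\infty)$ is given by $a_n=\ve_{i_n}(e_{i_{n-1}}^{a_{n-1}}\cdots e_{i_1}^{a_1}b)$. It determines $b$. Put $F^{(a)}=F_{i_1}^{(a_1)}F_{i_2}^{(a_2)}\cdots$. By (B), $G^*(b)(F^{(a)})$ equals $1$ for $a=a(b)$, and equals $0$ for every lexicographically larger $a$.

So for a nonzero weight vector $x=\sum c_bG^*(b)\in A_k$, there is a largest $a$ with $x(F^{(a)})\neq0$. We denote it by $a(x)$; it equals $\max\{a(b)\mid c_b\ne0\}$. Proposition~\ref{prop:key}(2) now gives the following.

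\begin{cor}\label{cor:min}
If $x\in A_k$ is a weight vector with $a(x)=a(b)$, then $P(b)\subseteq P(x)$.
\end{cor}

\subsection{Extremal polytopes.}

Let $H_b(\theta)$ be the maximum of $\theta$ on $P(b)$. Let $\theta^{(i)}$ be whichever of $\theta$ and $\theta\circ s_i$ is nonnegative on $\alpha_i$.

\begin{lem}\label{lem:refl}
Let $b\in\B(\lambda)$ with $\ve_i(b)=0$, and put $c=f_i^{\varphi_i(b)}b$. Then $H_c(\theta)=H_b(\theta^{(i)})$ for every $\theta$, and $P(c)=\Conv(P(b)\cup s_iP(b))$.
\end{lem}

\begin{proof}
Put $v=G^*(b)$, $w=G^*(c)$ and $n=\varphi_i(b)$. By (B), we have $w=F_i^{(n)}v$, $v=E_i^{(n)}w$ and $F_iw=0$. Thus $U^+w$ is stable under $E_i$ and $F_i$, so $P(c)$ is $s_i$-stable. Moreover,
\[
U^+v\subseteq U^+w\subseteq\sum_{m\ge0}F_i^mU^+v.
\]
Hence $P(b)\subseteq P(c)$, and $H_c(\theta)=H_b(\theta)$ when $\theta(\alpha_i)\ge0$. Both assertions follow.
\end{proof}

For $\nu\in W\lambda$, let $u_\nu\in\B(\lambda)$ be the extremal element of weight $\nu$, and put $P_\nu=P(u_\nu)$. Let $D(\nu)$ be the finite set of positive real roots $\beta$ with $(\nu|\beta)<0$.

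\begin{prop}\label{prop:ext}
We have $P_{x\lambda}=\Conv\{y\lambda\mid y\le x\}$. Moreover, $s_\beta\nu\in P_\nu$ for $\beta\in D(\nu)$, and $P_\nu\subseteq\nu+\sum_{\beta\in D(\nu)}\mathbb R_{\ge0}\beta$.
\end{prop}

\begin{proof}
The first assertion follows from Lemma~\ref{lem:refl} by induction on the length of $x$. It implies the second, since $s_\beta x<x$ for $\beta\in D(x\lambda)$.

For the third, we show by induction on $|D(\nu)|$ that $H_{u_\nu}(\theta)=\theta(\nu)$ whenever $\theta\le0$ on $D(\nu)$. This is clear for dominant $\nu$. Otherwise choose $\alpha_i\in D(\nu)$. Then $\theta^{(i)}=\theta\circ s_i$ is nonpositive on $D(s_i\nu)=s_i(D(\nu)\setminus\{\alpha_i\})$. Therefore $H_{u_\nu}(\theta)=H_{u_{s_i\nu}}(\theta\circ s_i)=\theta(\nu)$.
\end{proof}

\section{Dilation of MV polytopes and its applications.}\label{sec:mult}

\subsection{The dilation property.}

By \cite[Theorem 3.1]{K3}, there is a map $S_N:\B(\lambda)\to\B(N\lambda)$ that multiplies $\wt$, $\ve_i$ and $\varphi_i$ by $N$ and satisfies $S_Ne_i=e_i^NS_N$ and $S_Nf_i=f_i^NS_N$. In particular, $a(S_Nb)=Na(b)$.

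\begin{thm}\label{thm:hom}
For all $b\in\B(\lambda)$ and $N\ge1$, we have $P(S_Nb)=N\cdot P(b)$.
\end{thm}

We need two lemmas.

\begin{lem}\label{lem:sub}
If $b,b_1,\dots,b_m\in\B(\infty)$ and $a(b)=\sum_ja(b_j)$, then $P(b)\subseteq\sum_jP(b_j)$.
\end{lem}

\begin{proof}
Each $E_i$ acts on $A$ as a $q$-derivation. Suppose that $E_i^{m+1}x=0$ and $E_i^{n+1}y=0$. Then $E_i^{m+n+1}(xy)=0$, and $E_i^{(m+n)}(xy)$ is a power of $q$ times $(E_i^{(m)}x)(E_i^{(n)}y)$. Thus $a(xy)=a(x)+a(y)$. Now apply Corollary~\ref{cor:min} and \eqref{eq:prod} to $\prod_jG^*(b_j)$.
\end{proof}

Let $\ell$ be an odd prime that divides no $d_i$, let $\zeta$ be a primitive $\ell$-th root of unity, and put $k=\Q(\zeta)$. Write $U_1$ and $U_\zeta$ for the specializations $k\otimes U_\Z$ at $q=1$ and $q=\zeta$. The next lemma is Lusztig's Frobenius splitting \cite[Theorem 35.1.8]{Lu}. We include a proof, to make clear that it needs no hypothesis on the Dynkin diagram.

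\begin{lem}\label{lem:Fr}
There is an algebra homomorphism $\mathrm{Fr}':U_1\to U_\zeta$ with $F_i^{(n)}\mapsto F_i^{(\ell n)}$.
\end{lem}

\begin{proof}
The algebra $U_1$ is presented by the Serre relations \cite[\S33.1]{Lu}. Fix $i\ne j$, and put $X=F_i^{(\ell)}$, $Y=F_j^{(\ell)}$, $\xi=\zeta^{d_i}$ and $c=-(\alpha_i|\alpha_j)/d_i$. In $U_\zeta$ we have $F_i^\ell=0$, and $F_i^{(\ell n+s)}=F_i^{(s)}X^n/n!$ for $0\le s<\ell$. So it suffices to prove that $(\operatorname{ad}X)^{c+1}Y=0$.

The higher order Serre relations \cite[Proposition 7.1.5]{Lu} give
\[
\sum_{n+s=m}(-1)^n\xi^{n(1-m)}F_i^{(n)}YF_i^{(s)}=0\qquad(m>c\ell).
\]
Put $g_\pm(t)=\sum_n\xi^{\pm\binom n2}t^nF_i^{(n)}$. As $n(1-m)=\binom s2-\binom n2-\binom m2$, these relations say that $g_-(-t)Yg_+(t)$ is a polynomial in $t$ of degree at most $c\ell$.

Since $\ell$ is odd, $g_\pm(t)=p_\pm(t)\exp(t^\ell X)$, where $p_\pm$ is the part of $g_\pm$ of degree less than $\ell$. The inverse of $p_+(t)$ is a polynomial in $tF_i$, so it too has degree less than $\ell$. Hence
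\[
p_-(-t)\exp(-t^\ell X)Y\exp(t^\ell X)=g_-(-t)Yg_+(t)\,p_+(t)^{-1}
\]
has degree less than $(c+1)\ell$. Its coefficient of $t^{(c+1)\ell}$ is $(-\operatorname{ad}X)^{c+1}Y/(c+1)!$, which therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
We compute all polytopes in $\B(\infty)$. Lemma~\ref{lem:sub} gives $P(S_Nb)\subseteq N\cdot P(b)$.

Choose $\ell>N$ as above, and consider the functional
\[
x=G^*(S_\ell b)|_{q=\zeta}\circ\mathrm{Fr}'
\]
on $U_1$. Since $\mathrm{Fr}'(F^{(a)})=F^{(\ell a)}$, we have $a(x)=a(b)$. Since $\mathrm{Fr}'$ is an algebra homomorphism that multiplies weights by $\ell$, we have $\ell\cdot\Supp x\subseteq\Supp G^*(S_\ell b)$. Write $\ell=mN+s$ with $m\ge1$ and $s\ge0$. Corollary~\ref{cor:min} and Lemma~\ref{lem:sub} give
\[
\ell\cdot P(b)\subseteq\ell\cdot P(x)\subseteq P(S_\ell b)\subseteq m\cdot P(S_Nb)+s\cdot P(b).
\]
Subtracting support functions, we obtain $N\cdot P(b)\subseteq P(S_Nb)$.
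\end{proof}

\subsection{Main results.}

In this subsection we use Theorem~\ref{thm:tensor}, which is proved in \S\ref{sec:tensor}.

\begin{thm}\label{thm:ext}
Let $\lambda_1,\dots,\lambda_N$ be dominant, let $\nu_k\in W\lambda_k$, and put $b=u_{\nu_1}\otimes\cdots\otimes u_{\nu_N}$. Then $P(b)\subseteq\sum_kP_{\nu_k}$. Equality holds if and only if
\begin{equation}\label{eq:star}
\text{no $j<k$ and positive real root $\beta$ satisfy }(\nu_j|\beta)>0>(\nu_k|\beta).
\end{equation}
\end{thm}

\begin{proof}
The inclusion follows by repeated use of Theorem~\ref{thm:tensor}(1).

Assume \eqref{eq:star}. We argue by induction on $N$, and then on $\sum_k|D(\nu_k)|$. If $\nu_N$ is dominant, then $P_{\nu_N}$ is a point, and Theorem~\ref{thm:tensor}(2) reduces the claim to $N-1$ factors. Otherwise choose $i$ with $(\nu_N|\alpha_i)<0$. By \eqref{eq:star}, $(\nu_k|\alpha_i)\le0$ for all $k$. So $c=\bigotimes_ku_{s_i\nu_k}$ satisfies $\ve_i(c)=0$ and $b=f_i^{\varphi_i(c)}c$. The weights $s_i\nu_k$ again satisfy \eqref{eq:star}, because $s_i$ permutes the positive real roots other than $\alpha_i$. By Lemma~\ref{lem:refl} and induction,
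\[
H_b(\theta)=H_c(\theta^{(i)})=\sum_kH_{u_{s_i\nu_k}}(\theta^{(i)})=\sum_kH_{u_{\nu_k}}(\theta).
\]

Conversely, suppose that \eqref{eq:star} fails, and choose an offending pair $j<k$ with $k-j$ minimal. By Theorem~\ref{thm:tensor}(1), it is enough to prove that the inclusion is strict for $u_{\nu_j}\otimes\cdots\otimes u_{\nu_k}$. So we may assume that $(1,N)$ is the only offending pair.

Let $C$ be the pointed polyhedral cone spanned by $\bigcup_kD(\nu_k)$. The form $(\nu_1|\cdot)$ is positive somewhere on $C$, hence on an extremal ray. This ray is spanned by a root $\beta\in\bigcup_kD(\nu_k)$. If $\beta\in D(\nu_k)$, then $(1,k)$ is an offending pair. Thus $\beta\in D(\nu_N)$, and $(\nu_k|\beta)\ge0$ for $k<N$.

Choose $\theta$ vanishing on $\beta$ and negative on $C\setminus\mathbb R\beta$. By Proposition~\ref{prop:ext}, $\theta$ attains its maximum on $P_{\nu_k}$ only at $\nu_k$ when $k<N$. On $P_{\nu_N}$ it attains its maximum along an edge $\Phi_2$ parallel to $\beta$. By the first part of the proof, the product of the first $N-1$ factors has the polytope $\sum_{k<N}P_{\nu_k}$. The face $\Phi_1$ of this polytope defined by $\theta$ is the point $\sum_{k<N}\nu_k$, which pairs positively with $\beta$. By Theorem~\ref{thm:tensor}(2), the inclusion is strict.
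\end{proof}

\begin{thm}\label{thm:main}
Let $x\in W^\lambda_{\min}$ and $b\in\B_x(\lambda)$. Suppose that the Lakshmibai-Seshadri path of $b$ has direction $x_k\lambda$ on $[(k-1)/N,k/N]$, where $x_k\in W^\lambda_{\min}$. Then $x\ge x_1\ge\cdots\ge x_N$ and
\[
N\cdot P(b)\subseteq P_{x_1\lambda}+\cdots+P_{x_N\lambda}.
\]
Equality holds if and only if the weights $\nu_k=x_k\lambda$ satisfy \eqref{eq:star}.
\end{thm}

\begin{proof}
The directions of a Lakshmibai-Seshadri path decrease in the Bruhat order, and $\B_x(\lambda)$ consists of the paths whose first direction is at most $x$ \cite[\S5]{Li1}.

The other assertions are unchanged if $N$ is replaced by a multiple. For sufficiently divisible $N$, the canonical embedding $\B(N\lambda)\to\B(\lambda)^{\otimes N}$ sends $S_Nb$ to $u_{x_1\lambda}\otimes\cdots\otimes u_{x_N\lambda}$; see \cite[Theorem 4.1 and its proof]{K3} and \cite[\S8.3]{K4}. Now combine Theorems~\ref{thm:hom} and \ref{thm:ext}.
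\end{proof}

Since $P_{x_k\lambda}\subseteq P_{x\lambda}$, we also obtain the following in every symmetrizable type.

\begin{cor}
If $b\in\B_x(\lambda)$, then $P(b)\subseteq\Conv\{y\lambda\mid y\le x\}$.
\end{cor}

\subsection{Inclusions do not characterize Demazure crystals.}

\begin{prop}\label{prop:no}
Let $\g=\mathfrak{sl}_4$, let $\rho$ be the sum of the fundamental weights, and put $x=s_2s_1s_3s_2$ and $y=s_1s_3s_2s_1s_3$. There are $b,c\in\B(\rho)$ of the same weight such that
\[
P(c)\subseteq P(b),\qquad b\in\B_x(\rho)\setminus\B_y(\rho),\qquad c\in\B_y(\rho)\setminus\B_x(\rho).
\]
\end{prop}

\begin{proof}
For $J\subset\{1,2,3,4\}$, put $\epsilon_J=\sum_{j\in J}\epsilon_j$, and write $u_J$ for the element of weight $\epsilon_J$ in the corresponding fundamental crystal. Take
\[
b=u_{34}\otimes u_2\otimes u_{124},\qquad c=u_4\otimes u_{234}\otimes u_{12}.
\]
These have the same weight. The tensor product rule gives $b=f_2f_1^2f_3^2f_2u_\rho$ and $c=f_1f_3f_2^2f_1f_3u_\rho$. So $b\in\B_x(\rho)$ and $c\in\B_y(\rho)$.

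If $c$ lay in $\B_x(\rho)$, its first factor $u_4=f_3f_2f_1u_1$ would be of the form $f_2^{n_1}f_1^{n_2}f_3^{n_3}f_2^{n_4}u_1$, which is impossible. Likewise $b\notin\B_y(\rho)$. Indeed, reaching $u_{34}$ from $u_{12}$ requires two nonadjacent applications of $f_2$, whereas $s_2$ occurs once in $y$.

Both tensors satisfy \eqref{eq:star}. Put $\Pi_n=\Conv\{\epsilon_J\mid|J|=n\}$. By Theorem~\ref{thm:ext},
\[
P(b)=\epsilon_{12}+\Pi_2+[\epsilon_1,\epsilon_2]+[\epsilon_3,\epsilon_4],\qquad P(c)=\epsilon_{12}+\Pi_1+\Pi_3.
\]
The vertices of $\Pi_1+\Pi_3$ are the permutations of $(2,1,1,0)$. After translation by $-\epsilon_{12}$, both polytopes are invariant under $(12)$, $(34)$ and $(13)(24)$. The vertices form two orbits under these permutations, so the inclusion follows from
\[
(2,0,1,1)=\epsilon_{13}+\epsilon_1+\epsilon_4,\qquad(2,1,0,1)=\epsilon_{12}+\epsilon_1+\epsilon_4.\qedhere
\]
\end{proof}

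Thus membership in a Demazure crystal is not equivalent to the polytope being contained in, or containing, some member of a family of sets that depends only on $x$, $\lambda$ and the weight. In particular, an inclusion $N\cdot P(b)\subseteq\sum_kP_{x_k\lambda}$ with all $x_k\le x$ does not imply $b\in\B_x(\lambda)$, even if $\sum_kx_k\lambda=N\wt b$.

\section{The estimate for tensor products.}\label{sec:tensor}

\subsection{Statement, and proof of the inclusion.}

Fix $b_k\in\B(\lambda_k)$ for $k=1,2$. Put $b=b_1\otimes b_2$ and $P_k=P(b_k)$.

\begin{thm}\label{thm:tensor}
{\rm(1)} We have $P(b)\subseteq P_1+P_2$.

{\rm(2)} Equality holds if and only if every edge $\Phi_1+\Phi_2$ of $P_1+P_2$ satisfies the following condition:
\begin{equation}\label{eq:edge}
\text{$\Phi_2$ is a point, or the midpoint of $\Phi_1$ is orthogonal to the direction of $\Phi_2$.}
\end{equation}
\end{thm}

\begin{proof}[Proof of {\rm(1)}]
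Put $M=V(\lambda_1)\otimes V(\lambda_2)$ and $v=G^*(b_1)\otimes G^*(b_2)\in M^\vee$. If $y\in U^-$ and $r(y)=\sum y_{(1)}\otimes y_{(2)}$, then
\begin{equation}\label{eq:cop}
\Delta(y)=\sum y_{(1)}K_{-\wt y_{(2)}}\otimes y_{(2)}.
\end{equation}
Indeed, both sides are multiplicative in $y$, and they agree for $y=F_i$. Hence $P(v)\subseteq P_1+P_2$.

Decompose $M$ as in (C). For $d\in\B(\lambda_1)\otimes\B(\lambda_2)$, let $G^*(d)\in M^\vee$ be the dual global basis vector in the corresponding summand. Then
\begin{equation}\label{eq:exp}
v=\sum_dc_dG^*(d),\qquad c_d\in\delta_{d,b}+qR.
\end{equation}
Proposition~\ref{prop:key}(2), applied in each summand, gives $P(d)\subseteq P(v)$ whenever $c_d\ne0$. In particular, this holds for $d=b$.
\end{proof}

\subsection{Vertices and edges.}

We first decide which vertices of $P_1+P_2$ lie in $P(b)$.

\begin{lem}\label{lem:vertex}
Let $\theta$ be generic. Put $\mu_k=\mu_\theta(b_k)$, $\mu=\mu_1+\mu_2$, and
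\[
\delta=(\mu_1\,|\,\mu_2-\wt b_2)+\val\bigl(G^*(b_1')G^*(b_2')\bigr).
\]
Then $\mu\in P(b)$ if and only if $\delta=0$. In that case $b''=b_1''\otimes b_2''$.
\end{lem}

\begin{proof}
Consider the element of $A\otimes M_\mu^\vee$ given by $y\otimes m\mapsto v(ym)$. By \eqref{eq:exp} and Proposition~\ref{prop:key}(1), it equals
\[
\sum_{d:\ c_d\ne0,\ \mu_\theta(d)=\mu}\pm c_d\,G^*(d')\otimes G^*(d'').
\]
So it lies in the $R$-span of the basis vectors. Modulo $q$, it is $\pm G^*(b')\otimes G^*(b'')$ if $\mu\in P(b)$, and it is $0$ otherwise.

On the other hand, $\mu_1+\mu_2$ is the only decomposition of $\mu$ in $P_1+P_2$. By \eqref{eq:cop}, the same element therefore equals
\[
\pm q^{(\mu_1|\mu_2-\wt b_2)}\,G^*(b_1')G^*(b_2')\otimes\bigl(G^*(b_1'')\otimes G^*(b_2'')\bigr).
\]
The last factor is congruent to $G^*(b_1''\otimes b_2'')$ modulo $q$. Comparing the two expressions proves the lemma.
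\end{proof}

Now let $\theta_0$ be a form with $Q\cap\ker\theta_0=\Z\beta$, where $\beta\neq0$. We choose the sign so that $\beta\in Q_+$ if this is possible. Every edge of $P_1+P_2$ is the face on which some such $\theta_0$ is maximal.

Choose a form $\eta$ with $\eta(\beta)>0$, and put $\theta_\pm=\theta_0\pm t\eta$. Here $t>0$ is chosen so that $\theta_\pm$ are generic, and so small that they have the sign of $\theta_0$ on the finitely many relevant vectors outside $\Z\beta$. Let $\Phi(d)$ be the face of $P(d)$ on which $\theta_0$ is maximal. It is the segment, possibly a point, from $\mu_{\theta_-}(d)$ to $\mu_{\theta_+}(d)$.

\begin{lem}\label{lem:face}
Define $d'$ and $d''$ using $\theta_-$. Then $\Phi(d)=\Phi(d'')$. If $\beta\notin Q_+$, this face is a point.
\end{lem}

\begin{proof}
The set $\Supp G^*(d')$ lies in $-Q_+$, and $\theta_-\le0$ on it. Hence $\theta_0\le0$ on it. If it contains $-n\beta$ with $n\ne0$, then $\beta\in Q_+$ and $n>0$, so $\theta_-(-n\beta)>0$, a contradiction. Thus $\Phi(d')=\{0\}$, and \eqref{eq:sand} gives $\Phi(d)=\Phi(d'')$.

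Finally, $\Phi(d'')$ contains $\wt d''$, and its vertices lie in $\wt d''+Q_+$. So it is a point unless $\beta\in Q_+$.
\end{proof}

Assume from now on that $\beta\in Q_+$. Let $T_n$ be the space of $x\in A_{-n\beta}$ such that $\theta_0\le0$ on $\Supp x$. By Proposition~\ref{prop:key}(2), it is spanned by dual basis vectors.

\begin{lem}\label{lem:ss}
Let $z_1\in T_{n_1}$ and $z_2\in T_{n_2}$ be dual basis vectors, with $n_2>0$. Then $\beta$ is a root. If $\beta$ is real, then $\val(z_1z_2)=-n_1n_2(\beta|\beta)/2$. If $\beta$ is imaginary, then $\val(z_1z_2)\ge0$.
\end{lem}

\begin{proof}
Define $A'$ and $A''$ using $\theta_+$. This form is negative on the nonzero weights of $A'$, and positive on those of $A''$. Taking logarithms in \eqref{eq:ch} gives
\[
\operatorname{ch}A'=\prod_{\alpha>0,\ \theta_+(\alpha)>0}(1-e^{-\alpha})^{-\mult\alpha}.
\]
For given $n$ and small $t$, we have $T_n=A'_{-n\beta}$, and only multiples of $\beta$ contribute to this weight. Therefore
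\begin{equation}\label{eq:dim}
\sum_n(\dim T_n)X^n=\prod_{n\ge1}(1-X^n)^{-\mult n\beta}.
\end{equation}
Since $T_{n_2}\ne0$, some multiple of $\beta$ is a root. As $\beta$ is primitive in $Q$, it is itself a root \cite[Chapter 5]{Kac}. Put $\kappa=(\beta|\beta)$.

By \eqref{eq:prod}, $T=\bigoplus T_n$ is a subalgebra of $A$. Put $\bar r=\sum_mr_{-m\beta}$. Observation (i) in the proof of Proposition~\ref{prop:key} applies equally to $\theta_0$, and shows that $\bar r(T)\subseteq T\otimes T$. The map $\bar r$ is multiplicative on $T$, because $\theta_0\le0$ on all supports. Also $(x,yz)=(\bar r(x),y\otimes z)$ for $x,y,z\in T$.

Suppose that $\beta$ is real. By \eqref{eq:dim}, each $T_n$ has dimension one. The dual basis vector $p\in T_1$ satisfies $\bar r(p)=p\otimes1+1\otimes p$. Hence
\[
(p^n,p^n)=(p,p)^n\prod_{j=1}^n\bigl(1+q^{-\kappa}+\cdots+q^{-(j-1)\kappa}\bigr),
\]
so $\val p^n=-\kappa n(n-1)/4$. Since $z_k$ is a multiple of $p^{n_k}$ and $\val z_k=0$, we get $\val(z_1z_2)=-\kappa n_1n_2/2$.

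Suppose that $\beta$ is imaginary, so that $\kappa\le0$. We show by induction on total degree that $T\cap L$ is closed under multiplication. Let $x\in T_m\cap L$ and $y\in T_n\cap L$, with $m,n>0$. The induction hypothesis and adjointness give $\bar r(x),\bar r(y)\in L\otimes L$. Thus
\[
(xy,xy)=(\bar r(x)\bar r(y),x\otimes y)
\]
is a sum of terms $q^{-\kappa s}(x_{(1)}y_{(1)},x)(x_{(2)}y_{(2)},y)$, with $s\ge0$ and $x_{(j)},y_{(j)}\in T\cap L$. In a nonzero term, the two products have degrees $m$ and $n$, so they lie in $L$ by induction. Hence $(xy,xy)\in R$, which means that $xy\in L$.
\end{proof}

\subsection{Proof of the criterion for equality.}

By Lemma~\ref{lem:face}, every edge of $P_1+P_2$ is parallel to a vector of $Q_+$, so it has a lower and an upper endpoint. The lowest vertex $\wt b$ lies in $P(b)$, and every vertex can be reached from it along ascending edges. So Theorem~\ref{thm:tensor}(2) follows from the next claim.

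\smallskip
\noindent\textbf{Claim.} \emph{Suppose that the lower endpoint of an edge $\Phi_1+\Phi_2$ lies in $P(b)$. Then its upper endpoint lies in $P(b)$ if and only if \eqref{eq:edge} holds.}

\begin{proof}
Take $\theta_0$, $\beta$ and $\theta_\pm$ for this edge. Write $\Phi_k=[\mu_k-n_k\beta,\,\mu_k]$ with $n_k\in\Z_{\ge0}$. Let $t_k=b_k''$, defined using $\theta_-$; its weight is $\mu_k-n_k\beta$. Lemma~\ref{lem:vertex} gives $b''=t_1\otimes t_2$. Lemma~\ref{lem:face} then gives $\Phi(t_k)=\Phi_k$ and $\Phi(t_1\otimes t_2)=\Phi(b)$. So the upper endpoint $\mu_1+\mu_2$ lies in $P(b)$ if and only if it lies in $P(t_1\otimes t_2)$.

Apply Lemma~\ref{lem:vertex} to $t_1\otimes t_2$ and $\theta_+$. The vector $z_k=G^*(t_k')$ lies in $T_{n_k}$, and the condition becomes $\delta=0$, where
\[
\delta=n_2(\mu_1|\beta)+\val(z_1z_2).
\]
If $n_2=0$, then $z_2=1$ and $\delta=0$, as required. Assume that $n_2>0$, and apply Lemma~\ref{lem:ss}.

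If $\beta$ is real, then $\delta=n_2(\mu_1-n_1\beta/2\,|\,\beta)$. This vanishes exactly when \eqref{eq:edge} holds.

If $\beta$ is imaginary, we use the following fact \cite[Corollary 11.9]{Kac}. Every weight $\mu$ of $V(\lambda_1)$ satisfies $(\mu|\beta)\ge0$, and if $(\mu|\beta)=0$, then $\mu-n\beta$ is not a weight for $n\ne0$. Both terms of $\delta$ are therefore nonnegative. If $\delta=0$, then $(\mu_1|\beta)=0$, so $n_1=0$ and \eqref{eq:edge} holds. Conversely, if \eqref{eq:edge} holds, then both endpoints of $\Phi_1$ are orthogonal to $\beta$. Hence $n_1=0$, so $z_1=1$ and $\delta=0$.
\end{proof}

This completes the proofs of Theorems~\ref{i1} and \ref{i2}.

\appendix
\section{Appendix: Comparison with other definitions.}
\setcounter{subsection}{1}

Here $k=\mathbb C$ and $q=1$, and all polytopes are computed in $\B(\infty)$.

\begin{lem}\label{lem:comp}
Let $x_b\in A_k$ be weight vectors with $a(x_b)=a(b)$, for $b\in\B(\infty)$. Suppose that, for every generic $\theta$ and every $\mu$, the tensors $r_\mu(x_b)$ with $\mu_\theta(x_b)=\mu$ are linearly independent. Then $P(x_b)=P(b)$ for all $b$.
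\end{lem}

\begin{proof}
Corollary~\ref{cor:min} gives $P(b)\subseteq P(x_b)$. By triangularity with respect to string data, the $x_b$ form a basis, and $x_b$ occurs in the expansion of $G^*(b)$. The argument for Proposition~\ref{prop:key}(2) applies to this basis, and gives $P(x_b)\subseteq P(b)$.
\end{proof}

\begin{thm}
The polytope $-P(b)$ is the KLR polytope of $b$ defined in \cite{TW}. If the Cartan matrix is symmetric, it is also the Harder-Narasimhan polytope of $b$ defined in \cite{BKT}. In finite type, $P(b)$ is the usual MV polytope.
\end{thm}

\begin{proof}
A finite-dimensional graded KLR module $M$ has a character $x_M\in A_k$, given by
\[
x_M(F_{j_1}\cdots F_{j_n})=\dim e(j_n,\dots,j_1)M.
\]
Induction of modules corresponds to multiplication, and restriction corresponds to $r$. The characters of the simple modules are linearly independent \cite{KL}. The simple modules $M(b)$, taken up to grading shift, are indexed by $\B(\infty)$, and $a(x_{M(b)})=a(b)$ \cite{KL,LV}. By definition, the KLR polytope of $M$ is $-P(x_M)$.

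Let $M$ be simple, put $\mu=\mu_\theta(x_M)$, and let $X\boxtimes Y$ be a simple submodule of the restriction of $M$ whose first block has size $-\mu$. Then $\mu_\theta(x_X)=\mu$ and $\mu_\theta(x_Y)=0$, and $M$ is a quotient of $X\circ Y$. As in observation (ii) of \S\ref{sub:MV}, the corresponding restriction of $X\circ Y$ is just $X\boxtimes Y$. Hence $r_\mu(x_M)=x_Y\otimes x_X$, and $M$ is the only composition factor of $X\circ Y$ with nonzero restriction. So $(X,Y)$ determines $M$, and Lemma~\ref{lem:comp} applies. The assertion about finite type then follows from \cite[Theorem A]{TW}.

In symmetric type, let $M$ be a general point of the component $\Lambda_b$ of Lusztig's nilpotent variety. Let $x_b=x_M$ be the dual semicanonical basis vector \cite{Lu2}. Its value on $F^{(a)}$ is the Euler characteristic of the variety of filtrations of $M$ whose layers, read from the top, are direct sums of $a_n$ copies of the simple module at $i_n$. By the description of the crystal in \cite{KS}, this variety is a point for $a=a(b)$, and is empty for larger $a$. Thus $a(x_b)=a(b)$.

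For generic $\theta$, there is a unique submodule $M_\theta$ that maximizes $-\theta(\dim M_\theta)$. Put $\mu=-\dim M_\theta$. By uniqueness,
\[
r_\mu(x_M)=x_{M/M_\theta}\otimes x_{M_\theta}.
\]
This is nonzero, since the filtration of a nilpotent module by successive maximal isotypic heads is unique. As $\Supp x_M$ consists of negatives of dimension vectors of submodules, $-P(x_M)$ is the Harder-Narasimhan polytope of $M$.

Finally, $M_\theta$ is the torsion submodule for a torsion pair satisfying the openness condition of \cite[\S4]{BKT}. It is proved there that $M_\theta$ and $M/M_\theta$ are then general points of irreducible components, and that this pair of components determines $\Lambda_b$. So Lemma~\ref{lem:comp} applies again.
\end{proof}

\end{document}
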